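\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem{definition}{Definition}

\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{Quantitative combinatorial geometry for arbitrary size functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exact quantitative versions of Helly's and Tverberg's theorems fail for the volume and the diameter. We show that they hold arbitrarily close to every notion of size. Each monotone, translation-invariant, homogeneous function on convex sets in $\rr^d$ is within a factor $1+\eps$ of another one, with the same symmetries, whose large intersections are exactly the intersections of convex sets in a space of dimension $\eps^{-d/2+o(1)}$. No concavity is needed. For the volume we determine the dimension that such a reduction requires. It is $(\Theta(1)/\eps)^{(d-1)/2}$ for a loss of $(1+\eps)^d$, and the upper bound holds for all log-concave measures. For every sufficiently large loss it is exactly $d(d+3)/2-1$, the dimension of the space of ellipsoids of volume one.
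\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorems of Helly and Tverberg give conditions under which convex sets have a point in common. Their colorful, fractional and $(p,q)$ relatives form a large part of combinatorial convexity. A \textit{quantitative} version of one of these results asks for a large intersection instead of a non-empty one. The first example was the following.

\begin{theoremp}[B\'ar\'any, Katchalski, Pach 1982 \cite{BKP}]
If any $2d$ or fewer members of a finite family of convex sets in $\rr^d$ meet in a set of volume at least one, then the intersection of the family has volume at least $d^{-2d^2}$.
\end{theoremp}

The constant has since been improved \cite{Nas, Bra, Fri}, and there are colorful \cite{DFN, Iva} and fractional \cite{FJT} versions. By checking more sets, the loss can be made as small as we like, but it cannot be removed \cite{DLRS}. Versions with small loss have been obtained one theorem and one function at a time, for the volume, the surface area and the diameter \cite{DLRS, RS, Sob, DS}.

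Sarkar, Xue and Sober\'on \cite{SXS} proposed a uniform method. Suppose that the sets which witness a large intersection are parametrized by a convex subset of $\rr^n$. Then each classical theorem in $\rr^n$ becomes a quantitative theorem in $\rr^d$, with no loss. They carried this out for special shapes, such as ellipsoids and zonotopes with fixed directions, and for concave functions. This leaves two questions. \textit{Which notions of size can be reached by this method? How large must the dimension $n$ be?}

We answer the first question up to an arbitrarily small factor: all of them can. We answer the second one for the volume. The reader may get an idea of the first answer from the next theorem, which assumes nothing about the shapes or sizes of the sets. Throughout the paper $d\ge2$, $0<\eps\le1$, and
\[
N(d,\eps)=\left(88\sqrt{d/\eps}\,\log_2(2d/\eps)\right)^d.
\]

\begin{theorem}[Tverberg for arbitrary convex sets]\label{thm-tverberg}
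Every finite family of at least $(r-1)N(d,\eps)+1$ non-empty compact convex sets in $\rr^d$ has a partition into $r$ parts $\mathcal A_1,\ldots,\mathcal A_r$ with the following property. Each part has a member $K$ such that $\bigcap_{j=1}^r\conv(\cup\mathcal A_j)$ contains a translate of $\frac1{1+\eps}K$.
\end{theorem}

To state the general result, we isolate the property of a parametrization that is used in \cite{SXS}.

\begin{definition}
A \textit{witness system} of dimension $n$ consists of a convex set $W\subset\rr^n$ and non-empty compact convex sets $B(w)\subset\rr^d$ for $w\in W$, called \textit{witnesses}, such that
\begin{equation}\label{eq-witness}
B(\lambda w+(1-\lambda)w')\subset\conv\big(B(w)\cup B(w')\big)
\end{equation}
for all $w,w'\in W$ and $\lambda\in[0,1]$.
\end{definition}

For a convex set $K\subset \rr^d$, put $L(K)=\{w\in W: B(w)\subset K\}$. This set is convex by \eqref{eq-witness}, and $L(\bigcap_i K_i)=\bigcap_i L(K_i)$. Thus the subfamilies whose intersection contains a witness form the nerve of a family of convex sets in $\rr^n$.

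A \textit{size function} is a function $f$ from the compact convex subsets of $\rr^d$ to $[0,\infty)$ that is monotone under inclusion, vanishes on the empty set, and satisfies $f(a+tK)=tf(K)$ for $a\in\rr^d$ and $t>0$. Examples are the diameter, the width, and the $j$-th root of the $j$-th intrinsic volume. Another is the largest $t$ such that $K$ contains a congruent copy of $tM$, for a fixed body $M$. Exact Helly theorems can fail for it as well \cite{MS}.

\begin{theorem}[Every size function is close to an exact one]\label{thm-main}
For every size function $f$ there is a size function $g$ with the following properties.
\begin{itemize}
\item We have $f\le g\le(1+\eps)f$.
\item Every invertible affine map that preserves $f$ also preserves $g$.
\item For every $t\ge0$ there is a witness system of dimension less than $N(d,\eps)$ such that $g(K)>t$ if and only if $K$ contains a witness.
\end{itemize}
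\end{theorem}

It follows that every theorem on nerves of convex sets holds for $g$ with no loss, and for $f$ with loss $1+\eps$. The same is true of Tverberg's theorem and its variations. We list some consequences in Section \ref{sec-consequences}. For the plain Helly theorem, a statement with loss $1+\eps$ also follows from approximation by polytopes, as in \cite{DLRS}. The new point is that a single convex model gives all the theorems at once, for every $f$.

We now turn to the dimension. A witness system has \textit{loss} $\Lambda$ for a measure $\mu$ if every witness has measure at least one, and every compact convex set of measure at least $\Lambda$ contains a witness. Let $n_d(\Lambda)$ be the least dimension of a witness system with loss $\Lambda$ for the volume.

\begin{theorem}[The dimension of the volume]\label{thm-volume}
There is an absolute constant $C$ such that the following statements hold.
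\begin{enumerate}
\item[(a)] For $0<\eps\le1$,
\[
\left(\frac1{4\eps}\right)^{(d-1)/2}-1<n_d\big((1+\eps)^d\big)\le4\left(\frac{60}{\eps}\right)^{(d-1)/2}.
\]
\item[(b)] For $2\le\gamma\le\sqrt d$,
\[
\exp\left(\frac{d}{16\gamma^2}\right)-1<n_d(\gamma^d)\le\exp\left(\frac{Cd\log\gamma}{\gamma^2}\right).
\]
\item[(c)] For every $\Lambda\ge 1$ we have $n_d(\Lambda)\ge\frac{d(d+3)}2-1$. Equality holds if $\Lambda\ge(C\sqrt d)^d$.
\end{enumerate}
\end{theorem}

Part (c) contrasts with the Helly number, which is $2d$ when the loss is large. The quadratic dimension in \cite{SXS} is therefore not caused by the choice of ellipsoids. No reduction to convex sets can avoid it, however much volume we are willing to lose. Part (a) shows that for fixed $d$ the dimension in Theorem \ref{thm-main} is optimal up to a factor $\eps^{-1/2+o(1)}$. The upper bound in (a) is a case of the next result.

\begin{theorem}[Log-concave measures]\label{thm-logconcave}
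Every measure $\mu$ on $\rr^d$ with a log-concave density has a witness system with loss $(1+\eps)^d$ and dimension at most $4(60/\eps)^{(d-1)/2}$. The witnesses are polytopes, and every convex set $K$ with $\mu(K)\ge(1+\eps)^d$ contains one, whether or not $K$ is compact.
\end{theorem}

The proofs are of three kinds.

\begin{itemize}
\item \textbf{Moments.} We represent a convex set by the low-degree moments of its uniform measure. The body we recover from these moments is the inner approximation studied by Barvinok and Veomett \cite{BV}, Lasserre \cite{Las}, and Velasco and Romero \cite{Vel, RV}. We show that the body of a mixture nearly contains a translate of each component whose weight is not too small. Carath\'eodory's theorem provides such a component, and this replaces concavity. The use of Chebyshev polynomials follows Barvinok \cite{Bar}.
\item \textbf{Slices.} We cut a convex set recursively at prescribed quantiles, as in Knothe's map \cite{Kno}. Gordon, Meyer and Reisner used recursive slicing to approximate a single body at the optimal rate \cite{GMR}. Here all the approximating polytopes must form a convex family, which we achieve by a log-concave lower bound for their measure.
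\item \textbf{Topology.} The lower bound in (c) comes from the Borsuk--Ulam theorem on a large sphere in the space of ellipsoids. Topological obstructions to representing abstract complexes by convex sets appear in \cite{MT, Whi}.
\end{itemize}

These are the subjects of Sections \ref{sec-moments}, \ref{sec-slices} and \ref{sec-lower}. Section \ref{sec-remarks} describes what remains open.

\section{Witness systems built from moments}\label{sec-moments}

\subsection{The body of a moment vector}

Fix an integer $p\ge1$. For a compactly supported Borel probability measure $\mu$ on $\rr^d$, let $w(\mu)$ be the vector of its moments of degrees $1,\ldots,2p+1$. These vectors form a convex set $\mathcal M\subset\rr^n$, where
\[
n+1=\binom{d+2p+1}{d}.
\]
For $w=w(\mu)$, let $B(w)$ be the closed convex hull of the points
\begin{equation}\label{eq-barycenter}
\frac{\int x\,q(x)^2\,d\mu(x)}{\int q(x)^2\,d\mu(x)},
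\end{equation}
where $q$ ranges over the real polynomials of degree at most $p$ for which the denominator is positive. This body depends only on $w$. It contains the barycenter of $\mu$ and lies in the convex hull of the support of $\mu$.

The point \eqref{eq-barycenter} for a mixture of two measures is a convex combination of the corresponding points for the two measures, where we omit a measure for which the denominator vanishes. Hence \eqref{eq-witness} holds, and \textit{every convex subset of $\mathcal M$ is a witness system}.

The construction commutes with invertible affine maps $T$. Indeed, $w(T_*\mu)$ is an affine function of $w(\mu)$, and $B(w(T_*\mu))=T\,B(w(\mu))$.

\begin{lemma}\label{lem-quadrature}
Let $u\in\rr^d$, and let $[\alpha,\beta]$ be the range of $\langle u,\cdot\rangle$ on $B(w(\mu))$. For every polynomial $R$ in one variable of degree at most $2p+1$,
\[
\int R(\langle u,x\rangle)\,d\mu(x)\le\max_{[\alpha,\beta]}R.
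\]
\end{lemma}

\begin{proof}
Let $\nu$ be the image of $\mu$ under $\langle u,\cdot\rangle$. There are distinct nodes $t_1,\ldots,t_k$ with $k\le p+1$, and positive weights $\omega_i$ with sum one, such that $\int R\,d\nu=\sum_i\omega_iR(t_i)$ whenever $\deg R\le2p+1$. If the support of $\nu$ has at most $p+1$ points, we take $\nu$ itself. Otherwise we take Gauss quadrature \cite[Section 3.4]{Sze}.

Let $q_i$ be a polynomial of degree at most $p$ that equals one at $t_i$ and vanishes at the other nodes. Then $\int q_i^2\,d\nu=\omega_i$ and $\int t\,q_i(t)^2\,d\nu(t)=\omega_it_i$. Using $q(x)=q_i(\langle u,x\rangle)$ in \eqref{eq-barycenter}, we obtain $t_i\in[\alpha,\beta]$. The lemma follows.
\end{proof}

\subsection{Arbitrary size functions}

For a non-empty compact convex set $K$, let $\mu_K$ be the uniform probability measure on $K$ in its affine hull, and put $w_K=w(\mu_K)$. Notice that $B(w_K)\subset K$. In this subsection we choose
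\[
\eta=\eps/d,\qquad \ell=\log_2(2/\eta),\qquad s=\lceil7\ell/\sqrt\eta\,\rceil,\qquad p=ds.
\]
Then $s\le8\ell/\sqrt\eta$, so
\begin{equation}\label{eq-dimension}
n+1\le\big(e(2s+2)\big)^d\le(11s)^d\le N(d,\eps).
\end{equation}
Since $\ell\ge1$, we also have
\begin{equation}\label{eq-degree}
\frac{352s}{\eta}\le2816\,\ell\,\eta^{-3/2}<2^{10+2.5\ell}<2^{14\ell}\le4^{s\sqrt\eta}.
\end{equation}

\begin{lemma}\label{lem-heavy}
Let $\mathcal K$ be any family of non-empty compact convex sets, and let $w\in\conv\{w_K:K\in\mathcal K\}$. Then $B(w)$ contains a translate of $\frac1{1+\eps}K$ for some $K\in\mathcal K$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $w=w(\mu)$ for a mixture $\mu$ of at most $n+1$ measures $\mu_K$ with $K\in\mathcal K$. By \eqref{eq-dimension}, one of these sets satisfies $\mu\ge(11s)^{-d}\mu_K$. Write $B=B(w)$. We claim that
\begin{equation}\label{eq-inclusion}
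K\subset B+\frac\eta2(B-B).
\end{equation}
Fix $u$, and let $[\alpha,\beta]$ be as in Lemma \ref{lem-quadrature}. We must show that $\langle u,x\rangle\le\beta+\frac\eta2(\beta-\alpha)$ for $x\in K$. If $\alpha=\beta$, the lemma with $R(t)=(t-\alpha)^2$ shows that $\langle u,x\rangle=\alpha$ on $K$. Otherwise put
\[
t(x)=\frac{2\langle u,x\rangle-\alpha-\beta}{\beta-\alpha},\qquad m=\max_K|t|.
\]
It is enough to prove that $m<1+\eta$.

Suppose that $m\ge1+\eta$, and take $x_0\in K$ with $|t(x_0)|=m$. The set $x_0+\frac\eta8(K-x_0)$ has $\mu_K$-measure at least $(\eta/8)^d$. On this set,
\[
|t|\ge m(1-\eta/4)\ge1+\eta/2.
\]
Let $T_p$ be the Chebyshev polynomial of degree $p$. We have $T_p^2\le1$ on $[-1,1]$. For $|t|\ge1+\eta/2$ we have
\[
T_p(t)^2\ge\tfrac14\left(|t|+\sqrt{t^2-1}\right)^{2p}\ge\tfrac14(1+\sqrt\eta)^{2p}\ge\tfrac14\,4^{p\sqrt\eta}.
\]
Lemma \ref{lem-quadrature} and \eqref{eq-degree} now give
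\[
1\ge\int T_p(t(x))^2\,d\mu(x)\ge\frac14\left(\frac{\eta\,4^{s\sqrt\eta}}{88s}\right)^d>\frac{4^d}{4},
\]
a contradiction. This proves \eqref{eq-inclusion}.

Let $c$ be the centroid of $B$ in its affine hull. Minkowski's classical inclusion $-(B-c)\subset d(B-c)$ and \eqref{eq-inclusion} imply
\[
K-c\subset\left(1+\frac{(d+1)\eta}{2}\right)(B-c)\subset(1+\eps)(B-c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For $t\ge0$, consider the witness system
\[
W_t=\conv\{w_K:f(K)>t\}\subset\mathcal M.
\]
Its dimension is less than $N(d,\eps)$ by \eqref{eq-dimension}. With the convention $\sup\emptyset=0$, define
\[
g(K)=\sup\{t\ge0:B(w)\subset K\text{ for some }w\in W_t\}.
\]
This function is monotone. A point of $W_t$ is a finite convex combination, so $W_t=\bigcup_{t'>t}W_{t'}$. Therefore $g(K)>t$ if and only if $K$ contains $B(w)$ for some $w\in W_t$.

If $f(K)>t$, then $w_K\in W_t$ and $B(w_K)\subset K$. Thus $g\ge f$. If $w\in W_t$ and $B(w)\subset K$, then Lemma \ref{lem-heavy} gives $f(K)\ge f(B(w))>t/(1+\eps)$. Thus $g\le(1+\eps)f$.

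Finally, let $T$ be an invertible affine map and $\kappa>0$, and suppose that $f(TK)=\kappa f(K)$ for all $K$. Since $T_*\mu_K=\mu_{TK}$, the map $T$ carries the witnesses of $W_t$ onto those of $W_{\kappa t}$. Hence $g(TK)=\kappa g(K)$. This shows that $g$ is a size function and that it has the symmetries of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tverberg}]
By \eqref{eq-dimension}, we can apply Tverberg's theorem \cite{Tve} to the points $w_K\in\rr^n$. We get a partition and a point $w$ that lies in $\conv\{w_K:K\in\mathcal A_j\}$ for every $j$. By \eqref{eq-witness}, $B(w)\subset\conv(\cup\mathcal A_j)$ for every $j$. Now apply Lemma \ref{lem-heavy} with $\mathcal K=\mathcal A_j$.
\end{proof}

\subsection{Moments of low degree}

For a probability measure $\mu$, let $Z_q(\mu)$ be the convex body with support function $u\mapsto(\int|\langle u,x\rangle|^q\,d\mu)^{1/q}$. We need the following form of the $L_q$ centroid inequality of Lutwak, Yang and Zhang \cite{LYZ}.

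\begin{theoremp}[Paouris, Pivovarov 2012 \cite{PP}]
Let $q\ge1$, and let $\mu$ be a compactly supported probability measure on $\rr^d$ with density at most one. Then $\vol Z_q(\mu)\ge\vol Z_q(\mu_{B_0})$, where $B_0$ is the centered ball of volume one.
\end{theoremp}

For an integer $1\le p\le d$, a direct calculation gives $Z_{2p}(\mu_{B_0})=\sigma B_0$, where
\[
\sigma^{2p}=\frac{1\cdot3\cdots(2p-1)}{(d+2)(d+4)\cdots(d+2p)}\ge\frac{p!}{(3d)^p}\ge\left(\frac{p}{3ed}\right)^p.
\]

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-volume}(b)]
For $2\le\gamma\le12$, the bound follows from part (a) with $\eps=1$, which is proved in the next section. Suppose that $12\le\gamma\le\sqrt d$, and put
\[
p=\lceil144d/\gamma^2\rceil\le d,\qquad V=(48ed/p)^{d/2}\le\gamma^d.
\]
Let $W\subset\mathcal M$ consist of the vectors $w(\mu)$ for which $\mu$ has density at most $1/V$. This set is convex. If $\vol K\ge V$, then $w_K\in W$, so $K$ contains a witness.

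Take such a measure $\mu$, with barycenter $\bar x$, and let $B=B(w(\mu))$. Since $\bar x\in B$, Lemma \ref{lem-quadrature} gives
\[
\int\langle u,x-\bar x\rangle^{2p}\,d\mu(x)\le(\beta-\alpha)^{2p}
\]
for every $u$. In other words, $B-B$ contains $Z_{2p}(\mu')$, where $\mu'$ is $\mu$ translated by $-\bar x$. The Rogers--Shephard inequality $\vol(B-B)\le4^d\vol B$ \cite{RoSh} and the theorem above, after rescaling, give
\[
\vol B\ge4^{-d}\,V\left(\frac p{3ed}\right)^{d/2}=1.
\]
Finally, $k=2p+1$ satisfies $d/\gamma^2\le k\le291d/\gamma^2$. The dimension is less than $\binom{d+k}{k}\le(e(1+\gamma^2))^{291d/\gamma^2}$.
\end{proof}

\section{Witness systems built from slices}\label{sec-slices}

In this section we prove Theorem \ref{thm-logconcave}. We use Pr\'ekopa's theorem \cite{Pre}: integrating a log-concave function over some of its variables gives a log-concave function of the others.

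\subsection{A fixed set of quantiles}

Let $h\ge2$ be an integer, $m=2h-2$ and $\delta=7/h^2$. Define $0<u_0<\cdots<u_m<1$ by
\[
u_j=\frac{(j+1)^3}{2h^3}\quad\text{and}\quad u_{m-j}=1-u_j\qquad\text{for }0\le j\le h-1.
\]
For $1\le j\le m$ put $q_j=u_j-u_{j-1}$. Let $Q=\sum_jq_j=1-h^{-3}$ and $\pi_j=q_j/Q$.

\begin{lemma}\label{lem-quantile}
Let $\rho$ be a log-concave probability density on $\rr$, with distribution function $F$, and let $t_j=F^{-1}(u_j)$. Then
\[
\prod_{j=1}^m\left(\frac{(t_j-t_{j-1})\sqrt{\rho(t_{j-1})\rho(t_j)}}{\pi_j}\right)^{\pi_j}\ge e^{-\delta}.
\]
\end{lemma}

\begin{proof}
The function $I=\rho\circ F^{-1}$ is positive on $(0,1)$. It is concave, since its derivative $(\log\rho)'\circ F^{-1}$ is non-increasing. Hence $\psi=\log I$ is concave, and its right derivative $s_j$ at $u_j$ satisfies
\begin{equation}\label{eq-slope}
-\frac1{1-u_j}\le s_j\le\frac1{u_j}.
\end{equation}
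Let $\bar\psi_j$ be the average of $\psi$ on $[u_{j-1},u_j]$. By Jensen's inequality,
\[
t_j-t_{j-1}=\int_{u_{j-1}}^{u_j}\frac{du}{I(u)}\ge q_je^{-\bar\psi_j}.
\]
The graph of $\psi$ lies below its tangents at $u_{j-1}$ and $u_j$. The triangle between these tangents and the chord has area at most $q_j^2(s_{j-1}-s_j)/8$. Therefore
\[
\bar\psi_j-\frac{\psi(u_{j-1})+\psi(u_j)}2\le\frac{q_j(s_{j-1}-s_j)}8.
\]
It follows that the logarithm of the product is at least $\log Q-S/(8Q)$, where
\[
S=\sum_{j=1}^mq_j^2(s_{j-1}-s_j)=q_1^2s_0-q_m^2s_m+\sum_{j=1}^{m-1}(q_{j+1}^2-q_j^2)s_j.
\]
The coefficient $q_{j+1}^2-q_j^2$ is positive for $j<h-1$, zero for $j=h-1$, and negative for $j>h-1$. By \eqref{eq-slope} and symmetry,
\[
S\le2\left(\frac{q_1^2}{u_0}+\sum_{j=1}^{h-2}\frac{q_{j+1}^2-q_j^2}{u_j}\right)
=\frac2{h^3}\left(\frac{49}2+\sum_{i=2}^{h-1}\Big(18+\frac6{i^2}\Big)\right)\le\frac{39}{h^2}.
\]
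Since $Q\ge7/8$, we get $S/(8Q)-\log Q\le39/(7h^2)+8/(7h^3)<\delta$.
\end{proof}

\subsection{A convex family of polytopes}

Let $\varphi:\rr^d\to[0,\infty)$ be the density of $\mu$. We may assume that $\mu\neq0$, so $\varphi$ is bounded on bounded sets. For $k=1,\ldots,d$ we define a convex set of parameters $V_k$, a polytope $P_k(w)\subset\rr^k$ for each $w\in V_k$, and a function $G_k:\rr^{d-k}\times V_k\to[0,\infty)$.

For $k=1$, let $V_1=\{(a,b):a<b\}$ and
\[
P_1(a,b)=[a,b],\qquad G_1(z,(a,b))=\int_a^b\varphi(z,t)\,dt.
\]
For $k\ge2$, let $V_k$ consist of all $w=(t_0,\ldots,t_m,w_0,\ldots,w_m)$ with $t_0<\cdots<t_m$ and $w_j\in V_{k-1}$. Writing $g_j=G_{k-1}((z,t_j),w_j)$, put
\[
P_k(w)=\conv\bigcup_{j=0}^m\big(\{t_j\}\times P_{k-1}(w_j)\big),\qquad
G_k(z,w)=\prod_{j=1}^m\left(\frac{(t_j-t_{j-1})\sqrt{g_{j-1}g_j}}{\pi_j}\right)^{\pi_j}.
\]

\begin{lemma}\label{lem-slices}
The following statements hold for every $k$.
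\begin{enumerate}
\item The function $G_k$ is log-concave in $(z,w)$.
\item We have $G_k(z,w)\le\int_{P_k(w)}\varphi(z,y)\,dy$.
\item If $K\subset\rr^k$ is convex and $M=\int_K\varphi(z,y)\,dy$ is positive and finite, then there is $w\in V_k$ with $P_k(w)\subset K$ and $G_k(z,w)\ge e^{-k\delta}M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=1$, the first statement is Pr\'ekopa's theorem applied to $\mathbf 1_{a\le t\le b}\,\varphi(z,t)$, and the other two are clear. We continue by induction.

(1) The function $G_k$ is a product of positive powers of log-concave functions.

(2) Let $\theta(t)$ be the integral of $\varphi(z,t,\cdot)$ over the slice of $P_k(w)$ with first coordinate $t$. This function is log-concave, and $\theta(t_j)\ge g_j$ by induction. Hence
\[
\int_{t_{j-1}}^{t_j}\theta\ge(t_j-t_{j-1})\int_0^1g_{j-1}^{1-\lambda}g_j^{\lambda}\,d\lambda\ge(t_j-t_{j-1})\sqrt{g_{j-1}g_j}.
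\]
Add these inequalities, and use the weighted arithmetic-geometric mean inequality $\sum_jx_j\ge\prod_j(x_j/\pi_j)^{\pi_j}$.

(3) Let $M\rho(t)$ be the integral of $\varphi(z,t,\cdot)$ over the slice $K_t=\{y:(t,y)\in K\}$. Then $\rho$ is a log-concave probability density. Let $t_j$ be its $u_j$-quantile, so that $0<\rho(t_j)<\infty$. By induction there is $w_j$ with $P_{k-1}(w_j)\subset K_{t_j}$ and $g_j\ge e^{-(k-1)\delta}M\rho(t_j)$. Then $P_k(w)\subset K$, and Lemma \ref{lem-quantile} gives $G_k(z,w)\ge e^{-k\delta}M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-logconcave}]
Take $h=\lceil\sqrt{7/\log(1+\eps)}\,\rceil$, so that $e^\delta\le1+\eps$. Let
\[
W=\{w\in V_d:G_d(w)\ge1\},\qquad B(w)=P_d(w).
\]
The set $W$ is convex by Lemma \ref{lem-slices}(1). The polytope $P_d(w)$ is the convex hull of a fixed list of points that depend linearly on $w$, so \eqref{eq-witness} holds. Every witness has measure at least one by (2). Every convex set of measure at least $(1+\eps)^d$ contains a witness by (3). If its measure is infinite, we first pass to a large bounded convex subset.

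We have $\dim V_1=2$ and $\dim V_k=(2h-1)(\dim V_{k-1}+1)$, so $\dim V_d\le4(2h-1)^{d-1}$. Since $\log(1+\eps)\ge\eps\log2$, we have $(2h-1)^2\le60/\eps$.
\end{proof}

\section{Lower bounds and the role of ellipsoids}\label{sec-lower}

Our lower bounds apply to a weaker notion than witness systems, in which the model may depend on the family.

\begin{definition}
The volume is \textit{$n$-representable with loss $\Lambda$} if for all compact convex sets $K_1,\ldots,K_m\subset\rr^d$ there are convex sets $C_1,\ldots,C_m\subset\rr^n$ such that, for every non-empty $I\subset\{1,\ldots,m\}$,
\[
\vol\Big(\bigcap_{i\in I}K_i\Big)\ge\Lambda\quad\Longrightarrow\quad\bigcap_{i\in I}C_i\ne\emptyset\quad\Longrightarrow\quad\vol\Big(\bigcap_{i\in I}K_i\Big)\ge1.
\]
\end{definition}

A witness system with loss $\Lambda$ gives such a representation, namely $C_i=L(K_i)$.

\subsection{The Borsuk--Ulam obstruction}

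Let $E$ be the Euclidean space of pairs $(a,H)$, where $a\in\rr^d$ and $H$ is a symmetric $d\times d$ matrix of trace zero, with the Hilbert--Schmidt norm $|H|$. Its dimension is $D=\frac{d(d+3)}2-1$.

\begin{theorem}\label{thm-borsuk}
If the volume is $n$-representable with some loss $\Lambda\ge1$, then $n\ge D$.
\end{theorem}

\begin{proof}
Suppose that $n\le D-1$. Let $U\subset\rr^d$ be the centered ball of volume $\Lambda$, and let $r$ be its radius. For $y=(a,H)\in E$ and $s>0$, consider the ellipsoid $\mathcal E_y^s=a+se^HU$. Notice that $\mathcal E_y^1$ has volume $\Lambda$.

Let $\Sigma$ be the sphere of radius $R$ about the origin of $E$. By compactness there is $\delta>0$ such that
\[
\mathcal E^1_y\subset\mathcal E^2_{y'}\subset\mathcal E^4_y\qquad\text{whenever }y,y'\in\Sigma\text{ and }|y-y'|\le2\delta.
\]
Choose a finite set $Z\subset\Sigma$ such that the open balls of radius $\delta$ about its points cover $\Sigma$. Let $(\theta_z)_{z\in Z}$ be a partition of unity subordinate to this cover. Represent the ellipsoids $\mathcal E_z^2$, for $z\in Z$, by convex sets $C_z\subset\rr^n$.

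For $z\in Z$, all the ellipsoids $\mathcal E_{z'}^2$ with $z'\in Z$ and $|z'-z|\le2\delta$ contain $\mathcal E_z^1$. Hence the corresponding sets $C_{z'}$ have a common point $c(z)$. Define
\[
\Phi:\Sigma\to\rr^n,\qquad\Phi(y)=\sum_{z\in Z}\theta_z(y)\,c(z).
\]
If $z_0\in Z$ and $|y-z_0|<\delta$, then each point $c(z)$ with $\theta_z(y)>0$ lies in $C_{z_0}$. Thus $\Phi(y)\in C_{z_0}$.

The sphere $\Sigma$ has dimension $D-1\ge n$. By the Borsuk--Ulam theorem, there is $y=(a,H)\in\Sigma$ with $\Phi(y)=\Phi(-y)$. Choose $z_0,z_1\in Z$ at distance less than $\delta$ from $y$ and $-y$, respectively. Then $C_{z_0}\cap C_{z_1}\ne\emptyset$, and so
\[
\vol\big(\mathcal E_y^4\cap\mathcal E_{-y}^4\big)\ge\vol\big(\mathcal E_{z_0}^2\cap\mathcal E_{z_1}^2\big)\ge1.
\]
Let $\eta_1,\ldots,\eta_d$ be the eigenvalues of $H$. In an orthonormal eigenbasis of $H$, the intersection on the left lies in a box with sides $8re^{-|\eta_i|}$. Therefore
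\[
|H|\le\sum_i|\eta_i|\le M:=d\log(8r).
\]
The two ellipsoids intersect, their centers are $a$ and $-a$, and their semiaxes are at most $4re^M$. Hence $|a|\le4re^M$. These estimates bound $R=|y|$ in terms of $d$ and $\Lambda$, which is a contradiction when $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-volume}(c)]
It remains to construct a system of dimension $D$. We use the parametrization of ellipsoids by positive definite matrices from \cite{SXS}, and remove one coordinate by passing to the quotient by the multiples of the identity.

For a symmetric matrix $H$ of trace zero, there is a unique $t$ such that $A(H)=H+tI$ is positive definite with determinant one. Let $W=E$ and $B(a,H)=a+A(H)B_0$, where $B_0$ is the centered ball of volume one. The witnesses are exactly the ellipsoids of volume one.

Let $\bar H=\lambda H+(1-\lambda)H'$ and $\bar A=\lambda A(H)+(1-\lambda)A(H')$. The determinant is log-concave on positive definite matrices, so $\det\bar A\ge1$. Since $\bar A-\bar H$ is a multiple of the identity, it follows that $\bar A=A(\bar H)+tI$ for some $t\ge0$. The matrices $\bar A$ and $A(\bar H)$ commute, so
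\[
A(\bar H)B_0\subset\bar AB_0\subset\lambda A(H)B_0+(1-\lambda)A(H')B_0.
\]
This implies \eqref{eq-witness}. By Ball's bound on the volume ratio \cite{Bal}, every convex body of volume at least $(C\sqrt d)^d$ contains an ellipsoid of volume one.
\end{proof}

\subsection{The Helly obstruction}

The remaining lower bounds come from the usual example of half-spaces around a ball.

\begin{lemma}\label{lem-helly}
Let $\gamma>1$ and $\lambda=2\gamma-1$. If the volume is $n$-representable with loss $\gamma^d$, then $n+1>(1-\lambda^{-2})^{-(d-1)/2}$.
\end{lemma}

\begin{proof}
Suppose not. Since $(1+\lambda^d)/2>\gamma^d$, there is a centered ball $U$ of volume $v<1$ with $v(1+\lambda^d)/2\ge\gamma^d$. Choose finitely many closed half-spaces $H_i\supset U$ such that the sets $K_i=H_i\cap\lambda U$ have an intersection of volume less than one.

A cap of angular radius $\theta\le\pi/2$ occupies at most a fraction $\frac12\sin^{d-1}\theta$ of its sphere, since it lies in the half-ball erected on its base. On each centered sphere inside $\lambda U$, the part outside $H_i$ is empty or is a cap with $\sin^2\theta\le1-\lambda^{-2}$. Hence any $n+1$ of the sets $K_i$ have in common all of $U$ and at least half of $\lambda U\setminus U$. Their intersection has volume at least $\gamma^d$. By Helly's theorem, all the sets $C_i$ have a common point. This is impossible, since $\vol(\bigcap_iK_i)<1$.
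\end{proof}

For $\gamma=1+\eps$ we have $1-\lambda^{-2}\le4\eps$. For $\gamma\ge2$ we have $(1-\lambda^{-2})^{-(d-1)/2}\ge\exp(d/(16\gamma^2))$. These are the lower bounds in (a) and (b), so Theorem \ref{thm-volume} is proved.

\section{Quantitative Helly and Tverberg results}\label{sec-consequences}

\subsection{The transfer}

Fix a witness system of dimension $n$, and call a convex set \textit{large} if it contains a witness. For the systems of Theorem \ref{thm-main}, a compact convex set $K$ is large exactly when $g(K)>t$. In terms of $f$, every set with $f(K)>t$ is large, and every large set has $f(K)>t/(1+\eps)$.

\begin{corollary}\label{cor-transfer}
Let $(K_v)_{v\in V}$ be a finite family of large convex sets.
\begin{enumerate}
\item Let $M$ be a matroid on $V$ with rank function $\rho$. If $\bigcap_{v\in I}K_v$ is large for every independent set $I$, then there is $\tau\subset V$ such that $\rho(V\setminus\tau)\le n$ and $\bigcap_{v\in\tau}K_v$ is large.
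\item If $|V|\ge n+1$ and a fraction $\alpha$ of the $(n+1)$-tuples have a large intersection, then a subfamily of at least $(1-(1-\alpha)^{1/(n+1)})|V|$ sets has a large intersection.
\item Let $|V|\ge p\ge q\ge n+1$. If among any $p$ of the sets some $q$ have a large intersection, then there are at most $c(p,q,n)$ witnesses such that each $K_v$ contains one of them.
\item If $|V|\ge(r-1)(n+1)+1$, then the family has a partition into $r$ parts such that $\bigcap_{j=1}^r\conv(\cup\mathcal A_j)$ is large.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first three statements, apply to the sets $L(K_v)\subset\rr^n$ the theorems of Kalai and Meshulam \cite{KM}, of Kalai \cite{Kal}, and of Alon and Kleitman \cite{AK}, respectively. For the last one, apply Tverberg's theorem to points $w_v\in L(K_v)$ and use \eqref{eq-witness}.
\end{proof}

The argument for (4) also transfers the colored and tolerant variations of Tverberg's theorem.

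\subsection{Two examples}

\textbf{Ellipsoids.} The system in the proof of Theorem \ref{thm-volume}(c) shows that any $(r-1)\frac{d(d+3)}2+1$ ellipsoids of volume one have a partition into $r$ parts whose convex hulls contain a common ellipsoid of volume one. In \cite{SXS} this was proved when $r$ is a prime power. The system also gives an exact $(p,q)$ theorem for $q=d(d+3)/2$, one less than the threshold in that paper.

\textbf{Log-concave functions.} A log-concave function $\phi$ on $\rr^d$ defines the convex set $\{(x,t):e^{-t}\le\phi(x)\}\subset\rr^{d+1}$. Its measure under the log-concave density $e^{-t}$ is $\int\phi$, and pointwise minima correspond to intersections. By Theorem \ref{thm-logconcave}, the conclusions of Corollary \ref{cor-transfer} hold for integrals of minima of log-concave functions, with loss $(1+\eps)^{d+1}$ and $n\le4(60/\eps)^{d/2}$.

\section{Final remarks and open problems}\label{sec-remarks}

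\subsection{Numbers in individual theorems}

The optimality in Theorem \ref{thm-volume} concerns the dimension of a convex model. It does not say that each number in Corollary \ref{cor-transfer} is best possible. For a particular function and a particular theorem, a direct argument can do much better. For the volume with a large loss, $2d$ colors suffice in the colorful Helly theorem \cite{Iva}, and $(d+1)$-tuples suffice in the fractional one \cite{FJT}. By Theorem \ref{thm-borsuk}, such numbers cannot be obtained by applying the classical theorems to a single convex model.

\subsection{The remaining gaps}

We have not closed two gaps. The first is the factor $\log\gamma$ in Theorem \ref{thm-volume}(b). The second is between the exponent $d/2$, which we obtain for all size functions, and the exponent $(d-1)/2$, which is the right one for the volume.

\begin{problem}
Does Theorem \ref{thm-main} hold with witness systems of dimension $O_d(\eps^{-(d-1)/2})$?
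\end{problem}

\begin{problem}
Is $\log n_d(\gamma^d)=O(d/\gamma^2+\log d)$ for $2\le\gamma\le\sqrt d$?
\end{problem}

\end{document}
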